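\documentclass[pre,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Ratchet Transport and Sorting of Non-Spherical Grains by Length and Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the drift velocity of a rigid grain that bounces, under gravity and drag, on a vertically vibrated periodic base. In the limit of strong driving the velocity is given by a closed geometric formula. On a sawtooth with long, gentle teeth, a grain of $n$ collinear discs moves against the monomers when the tooth height is below an explicit threshold that increases with $n$. Trimers and all longer grains can therefore be reversed, although earlier work had concluded that their symmetry forbids this. For dilute mixtures, we prove that a single base can give any finite number of species any chosen directions of motion and, to any accuracy, any chosen velocity ratios. The species may be arbitrary straight chains of discs with different outlines, even if they have the same length and mass.
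\end{abstract}
\maketitle

\section{Introduction}

Shaken granular mixtures often unmix \cite{Jaeger}, and it is natural to ask how far this tendency can be controlled. One approach is to shake the grains vertically on a sawtooth base, which rectifies the vibration into horizontal motion in the manner of other ratchets \cite{Reimann}. Experiments and simulations on spheres show that the direction of the flow depends on the teeth, on the drive, and on the depth within the layer \cite{Derenyi,Farkas99,Levanon}. Two kinds of spheres can be separated in this way \cite{Farkas02,Mobarakabadi}. Farkas {\it et al.} \cite{Farkas02} found suitable bases for most of 351 dilute binary mixtures by simulating 3125 candidate ratchets. For a single ball, current reversals have been mapped numerically \cite{Bae}, and the drift has been estimated from a reduced stochastic model \cite{Ball}.

Grain shape adds a rotational degree of freedom, which can produce drift even on a flat plate \cite{Dorbolo}. Wambaugh, Reichhardt, and Olson \cite{WRO} simulated chains of spheres on a sawtooth and showed that dimers can be separated from monomers, because at low drive the two travel in opposite directions. They found no such reversal for longer chains. They argued that only the dimer has the required symmetry, and that no choice of geometry would reverse a trimer.

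Control of more than two species has been achieved in other settings. Bogunovic {\it et al.} \cite{Bogunovic} gave several colloidal species prescribed velocities with a programmed sequence of bias and trapping voltages, and a driven two-dimensional lattice can steer different species in different directions \cite{Mukhopadhyay}. We know of no corresponding result for a vibrated base, where the drive has no horizontal component, and of no formula for the ratchet velocity of an extended grain.

In this paper we obtain such a formula in the limit of strong driving, for general grains and bases. We use it to show that an ordinary sawtooth can reverse every chain of three or more discs, and that the tooth height selects the length at which reversal begins. We then prove that the profile of the base alone can assign arbitrary directions and relative speeds to any number of species, including species that differ only in shape. All of the results are analytical and apply to dilute systems.

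\section{Model}

As in Ref.~\cite{WRO}, a grain is a rigid cluster of discs moving in a vertical plane, with the mass of each disc placed at its center. Its center of mass is $(x,z)$, its orientation is $\theta$, and its radius of gyration is $\kappa$. We write $X=(x,\kappa\theta)$, so that the kinetic energy per unit mass is $|w|^2/2$ with $w=(w_X,w_z)=(\dot X,\dot z)$. For a single disc the angle is omitted. An $n$-mer consists of $n$ equal discs of radius $r$ at positions $s_k=[k-(n+1)/2]s$ along a line, so that $\kappa^2=(n^2-1)s^2/12$. We neglect collisions between grains, which is the low-density approximation of Ref.~\cite{Farkas02}.

The confining walls exert a linear drag, and in flight
\begin{equation}
\dot w=-g\hat z-w/\tau .
\label{flight}
\end{equation}
The terminal velocity is $u=g\tau$.

The surface of the base is at height $b(x)+Z(t)$, where $b$ is continuous, piecewise linear, and of period $\lambda$. The grain is clear of the base when $z\ge H(X)+Z(t)$, which defines the contact height $H$. For an $n$-mer,
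\begin{align}
H&=r+\max_k\,[h(x+s_k\cos\theta)-s_k\sin\theta],\label{H}\\
h(y)&=\max_{|\xi|\le r}\,[b(y+\xi)+\sqrt{r^2-\xi^2}\,]-r .\nonumber
\end{align}
For any cluster, $H$ is Lipschitz and piecewise algebraic in $x$, $\cos\theta$, and $\sin\theta$, so it is smooth except on finitely many curves per period. We set $L=\sup|\nabla H|$ and $\Delta=\max H-\min H$, with gradients taken in $X$, and define
\begin{equation}
\Omega=\frac{1}{1+|\nabla H|^2},\qquad \Phi=\Omega\,\partial_xH .
\end{equation}
The treatment of a rigid body as a point that scatters from a periodic surface in configuration space is borrowed from the theory of random billiards \cite{Feres}.

Contacts are frictionless, with restitution coefficient $0<e\le1$. An impact at a smooth point of $H$ changes $w$ by
\begin{equation}
J=(1+e)(\dot Z-w_z+w_X\!\cdot\!\nabla H)\,\Omega\,(-\nabla H,1).
\label{impact}
\end{equation}
Simultaneous or sustained contacts may be resolved by any rule that prevents overlap, uses only normal forces, and does not raise the kinetic energy in the frame of the base. Every impulse then satisfies $|J_X|\le LJ_z$.

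The drive $Z(t)$ is a triangular wave between $-A$ and $0$, rising at speed $V$ and falling at speed $\beta V$, with period $T=(1+1/\beta)A/V$. The highest point counts as part of the upstroke. We assume
\begin{equation}
(1+e)^2L^2<4\beta(\beta+1+e),\quad A>(2+L^2)\Delta .
\label{cond}
\end{equation}
The first inequality holds for a symmetric wave, $\beta=1$, if $L<\sqrt3$, and it holds for any base if $\beta\ge L$. Sinusoidal driving is treated at the end of Sec.~\ref{sec:v}.

Following Ref.~\cite{Farkas02}, we include noise to prevent locking onto periodic orbits. Whenever $z$ rises through a fixed level $z_0>\max H$, each component of $w_X$ receives an independent increment uniform in $[-\sigma,\sigma]$, where $\sigma\le V$. By strong driving we mean $V\to\infty$ and $\sigma\to\infty$, with $A$, $\beta$, $g$, $\tau$, $e$, and the geometry fixed. The relative noise $\sigma/V$ may tend to zero. The grain is released from rest above $z_0$.

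\section{Results}

\subsection{Average horizontal velocity}
\label{sec:v}

The drift velocity under strong driving is
\begin{equation}
v=-u\,\frac{\langle\Phi\rangle}{\langle\Omega\rangle},
\label{main}
\end{equation}
where the brackets denote the uniform average over $x$ and $\theta$. More precisely, with probability one the upper and lower limits of $x(t)/t$ as $t\to\infty$ differ from $v$ by an amount that vanishes in the strong driving limit. The result does not involve $e$, $A$, or $\beta$. In the derivation, error bounds are uniform in the previous history of the grain.

We first consider a flight that starts at $z_0$ with speed $O(V)$ and with $w_z$ at least a fixed fraction of $V$. By Eq.~(\ref{flight}), the grain returns to $z_0$ at the time $\tau y$ for which $y=(1+w_z/u)(1-{\rm e}^{-y})$. Since $1-{\rm e}^{-y}\ge y/(1+y)$, we have $y\ge w_z/u$. Up to errors exponentially small in $V$, the grain therefore comes down vertically, without spin, at speed $u$. It lands at $X_*=X_0+\tau w_X$, where $X_0$ and $w_X$ are the values just after the noise is applied. Given the past, $X_*$ is uniform on a square of side $2\sigma\tau$. Modulo the periods of $H$ it is then uniform, with an error $O(1/\sigma)$ in total variation.

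A downstroke outruns the falling grain, so the first contact occurs on an upstroke. The grain was clear of the base at the top of the preceding stroke and has since fallen by at most $uT$. Thus contact occurs with $Z=O(1/V)$.

We next bound the whole encounter, wherever the grain lands. Just after the first impulse, the absence of overlap requires $w_z-V\ge-L|w_X|$. Together with $|J_X|\le LJ_z$, this gives $w_z\ge V/(1+L^2)-O(1)$. Further contacts can only increase $w_z$, so the grain passes $z_0$ within a time $O(1/V)$. This is a bounded number of strokes, during which gravity and drag change $w$ by only $O(1)$. Contacts do not increase the speed relative to the base, and each reversal of the base changes that speed by at most $(1+\beta)V$. The final speed and the total impulse are hence $O(V)$, and the next flight is again of the kind just considered. The same bounds hold for the initial drop, so by induction they hold for every encounter.

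Now let $X_*$ lie in a fixed compact subset of the smooth part of $H$. Such a subset can be chosen to contain all but an arbitrarily small fraction of the landings. Equation~(\ref{impact}) gives
\begin{equation}
J=(1+e)V\,[\Omega\,(-\nabla H,1)+o(1)],
\label{kick}
\end{equation}
evaluated at $X_*$. To see that there is no second impact, we follow the gap $z-H-Z$. During the rest of the upstroke the grain moves only a distance $O(1/V)$, and the gap grows at the rate $eV+o(V)$. During the downstroke it grows at a rate of at least
\[
\beta V+w_z-L|w_X|=V\Big[\beta+\frac{(1+e)(1-Lp)}{1+p^2}+o(1)\Big],
\]
where $p=|\nabla H(X_*)|$. The first condition in Eq.~(\ref{cond}) says that the quadratic $\beta(1+p^2)+(1+e)(1-Lp)$ has no real root, so this rate is positive. On the next upstroke the base cannot reach the grain before $Z\ge-\Delta-o(1)$. By then the grain has risen by at least $(A-\Delta)/(1+L^2)-o(1)$, which exceeds $\Delta$ by the second condition. The grain is then above $\max H$ and out of reach.

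Given the past, the expected total impulse of an encounter therefore has components
\begin{align*}
\overline{J_x}&=(1+e)V\,[-\langle\Phi\rangle+o(1)],\\
\overline{J_z}&=(1+e)V\,[\langle\Omega\rangle+o(1)].
\end{align*}
At fixed $V$ the impulses are bounded. By the strong law of large numbers for bounded martingale differences, their long-run averages obey the same estimates, while the noise increments average to zero. Finally, since $w$ and $z$ stay bounded, integration of Eq.~(\ref{flight}) gives
\[
x(t)=\tau\sum(J_x+\text{noise}),\qquad ut=\tau\sum J_z ,
\]
up to terms bounded in $t$. The ratio of these two relations is Eq.~(\ref{main}).

The same formula holds for $Z=A(\cos\omega t-1)$, without the restrictions of Eq.~(\ref{cond}) but in a weaker sense. Let $T=2\pi/\omega$ and $W_0=(4\pi uA\omega)^{1/2}$. We apply the noise to $w_z$ as well, take $\omega$, $A/\omega$, and $\sigma$ to infinity with $\sigma/W_0\to0$, and follow a fixed number of flights starting from a launch at speed of order $W_0$. The landing phase is now also uniform in the limit. The grain is struck at a depth $uTU$ below the top of the stroke, with $U$ uniform on $(0,1)$ and independent of $X_*$. Equation~(\ref{kick}) thus holds with $V$ replaced by $W_0\sqrt U$. After a time $O(W_0/A\omega^2)$ the base is retreating faster than $L|w_X|$, and in this time the grain moves only $O(uT)\to0$. When the base returns, the grain has risen a distance of order $W_0T\to\infty$. There is again just one impact, with probability tending to one. Successive impulses become independent, and $W_0\langle\sqrt U\rangle$ cancels from their ratio. Hence $x/t\to v$ in probability if the drive limit is taken first and the number of flights is sent to infinity afterwards.

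\subsection{Ratchet mechanism}

Equation~(\ref{main}) is an average of the downhill slope $-\partial_xH$ with weight $\Omega$. The unweighted average vanishes by periodicity, so transport arises only because some impacts transfer more momentum than others. The weight is small where the surface is steep, and also where the impact sets the grain spinning.

We write $v_n=uN_n/D_n$ for an $n$-mer, with $N_n=-\lambda\langle\Phi\rangle$ and $D_n=\lambda\langle\Omega\rangle$. Let $h'=\tan\alpha$. For a monomer, subtracting $\int h'\,dy=0$ gives
\begin{equation}
N_1=\int_0^\lambda\frac{h'^3}{1+h'^2}\,dy=\oint\sin^2\!\alpha\;dh .
\label{mono}
\end{equation}
On a sawtooth whose rising face is the steeper one, the rising side of $h$ is at least as steep as the falling side at every height. Thus $v_1\ge0$, which is the monomer direction seen in Ref.~\cite{WRO}.

For $n\ge2$ we may take $|\theta|<\pi/2$. Let $\Theta_k(y)$ be the set of angles at which the other discs clear the base while disc $k$ touches it with its center at abscissa $y$. For such a contact Eq.~(\ref{H}) gives $\partial_xH=\tan\alpha$ and $\partial_\theta H=-s_k\cos(\theta-\alpha)/\cos\alpha$. With $\gamma_k=s_k/\kappa$, we obtain
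\begin{equation}
N_n=-\sum_k\int_0^\lambda\!\frac{dy}{\pi}\int_{\Theta_k(y)}\frac{\sin\alpha\cos\alpha\;d\theta}{1+\gamma_k^2\cos^2(\theta-\alpha)} .
\label{split}
\end{equation}
The expression for $D_n$ is the same with $-\sin\alpha\cos\alpha$ replaced by $\cos^2\alpha$. The end discs have $\gamma_k^2=\gamma^2\equiv3(n-1)/(n+1)$.

On a long straight face only the end discs touch. The angular integral then supplies a factor $(1+\gamma^2)^{-1/2}$, which cancels between $N_n$ and $D_n$. If the teeth are enlarged at fixed shape, all $n$-mers therefore approach the monomer velocity, and any dependence on length must come from the corners of the base.

Near a tip an interior disc can be struck, and its shorter lever arm gives it a larger weight. These enhanced kicks have a greater horizontal component on the steep side of the tip, and so they push the grain against the monomer direction. The importance of impacts that exert little torque was pointed out for dimers in Ref.~\cite{WRO}. We now show that such impacts reverse longer grains.

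\subsection{Reversal by grain length}

Consider a sawtooth of height $d$ whose rising face has width $a\lambda$, with $0<a<1/2$. The faces have slopes $m_1=d/(a\lambda)$ and $-m_2=-d/[(1-a)\lambda]$. As $\lambda\to\infty$ at fixed $n$, $d$, $a$, $r$, and $s$, we find
\begin{equation}
v_n=u\,(m_1^2-m_2^2)\,\frac{d-d_n}{\lambda}+O(\lambda^{-4}),
\label{saw}
\end{equation}
where $d_1=d_2=0$ and
\begin{gather}
d_n=\frac{s}{2\pi}\sqrt{\frac{4n-2}{n+1}}\;S_n,\qquad S_n=\sum_{k=1}^n(c_k-c_1),\label{dn}\\
c_k=\frac1{1+\gamma_k^2}=\frac{n^2-1}{n^2-1+3(2k-n-1)^2}.\nonumber
\end{gather}
The thresholds, listed in Table~\ref{tab}, increase strictly with $n$ for $n\ge2$. If $d_n<d<d_{n+1}$ with $n\ge2$ and the teeth are long enough, then grains of up to $n$ discs move to the right, and longer grains, up to any fixed maximum length, move to the left. In particular, for $d<d_3=3s/(2\pi\sqrt{10})$ the trimers are reversed while the dimers are not. Since $\gamma^2<3$, a symmetric drive satisfies Eq.~(\ref{cond}) on these teeth.

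\begin{table}
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$n$ & 2 & 3 & 4 & 5 & 6\\
\hline
$S_n$ & 0 & $3/5$ & $20/21$ & $4/3$ & 1.698\\
$d_n/s$ & 0 & 0.151 & 0.254 & 0.368 & 0.479\\
\hline
\end{tabular}
\caption{Reversal thresholds from Eq.~(\ref{dn}). On long teeth an $n$-mer moves against the monomers when the tooth height is less than $d_n$.}
\label{tab}
\end{center}
\end{table}

To derive Eq.~(\ref{saw}), let $\epsilon=\max|h'|$ and introduce the extreme chord slopes to the left and right of disc $k$,
\begin{align*}
P_k(y)&=\min_{1\le j\le k-1}\frac{h(y)-h(y-js)}{js},\\
Q_k(y)&=\max_{1\le j\le n-k}\frac{h(y+js)-h(y)}{js}.
\end{align*}
Outside a range $\theta=O(\epsilon)$, the lower end disc is the one that touches. Inside this range, setting $\sin\theta=\theta$ and $\cos\theta=1$ in the clearance conditions causes an error $O(\epsilon^3)$. Up to sets of that measure, $\Theta_1=[Q_1,\pi/2)$, $\Theta_n=(-\pi/2,P_n]$, and $\Theta_k=[Q_k,P_k]$ for the interior discs, this interval being empty if $P_k<Q_k$.

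The angular integrand in Eq.~(\ref{split}) has period $\pi$, and its denominator is $1/c_k+O(\epsilon^2)$ for $\theta=O(\epsilon)$. The two end discs together cover a full period plus an interval of signed length $P_n-Q_1$. Writing $(f)_+=\max(f,0)$, we find
\begin{multline*}
N_n=\frac{N_1}{\sqrt{1+\gamma^2}}-\frac1\pi\int_0^\lambda h'\Big[c_1(P_n-Q_1)\\
+\sum_{k=2}^{n-1}c_k(P_k-Q_k)_+\Big]dy+O(\lambda\epsilon^4).
\end{multline*}
The same decomposition applied to $\langle\partial_xH\rangle=0$ shows that this integral is $O(\lambda\epsilon^4)$ if every $c_k$ is replaced by 1. Subtracting $c_1$ times that identity removes the end term, leaving
\begin{multline}
N_n=\frac{N_1}{\sqrt{1+\gamma^2}}-\sum_{k=2}^{n-1}\frac{c_k-c_1}{\pi}\int_0^\lambda h'\,(P_k-Q_k)_+\,dy\\
+O(\lambda\epsilon^4).
\label{gentle}
\end{multline}
Similarly, $D_n=\lambda(1+\gamma^2)^{-1/2}[1+O(\epsilon)]$.

On the sawtooth $\epsilon=O(1/\lambda)$. We have $h-b=O(r\epsilon^2)$, and $h'=b'$ except within $O(r\epsilon)$ of a corner. Equation~(\ref{mono}) then gives $N_1=d(m_1^2-m_2^2)+O(\lambda^{-4})$. The integrands in Eq.~(\ref{gentle}) vanish more than a grain length away from the corners, so $h$ can be replaced by $b$ with an error $O(\lambda^{-3})$.

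For large $\lambda$ the grain spans at most one corner. Over a valley $b$ is convex, and $P_k\le Q_k$. Over a tip $b$ is concave, and the extreme chords are those with $j=1$. Measuring $y$ from the tip,
\[
(P_k-Q_k)_+=(m_1+m_2)(1-|y|/s)_+ .
\]
The slope $b'$ is $m_1$ for $y<0$ and $-m_2$ for $y>0$, so each integral in Eq.~(\ref{gentle}) equals $s(m_1^2-m_2^2)/2$. Since $1+\gamma^2=(4n-2)/(n+1)$, this yields Eq.~(\ref{saw}).

It remains to show that $d_n$ increases. The square root in Eq.~(\ref{dn}) increases, and Table~\ref{tab} covers $S_n$ for $n\le6$. The $c_k$ are values of $f(t)=1/(1+3t^2)$ on a symmetric grid of spacing $2/\sqrt{n^2-1}$. Since $|f''|\le6$, the error bound for the midpoint rule gives $|S_n-B(n)|\le n/(n^2-1)$, where
\[
B(n)=\sqrt{\frac{n^2-1}{3}}\,\arctan\frac{\sqrt3\,n}{\sqrt{n^2-1}}-\frac{n(n+1)}{4n-2}.
\]
For $n\ge6$, differentiation gives
\[
B'(n)\ge\frac{\pi}{3\sqrt3}-\frac14-\frac{1}{4(n^2-1)}>0.347 .
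\]
The errors at $n$ and $n+1$ total at most $6/35+7/48<0.318$, so $S_{n+1}>S_n$. The same estimate shows that $d_n/(ns)\to1/(3\sqrt3)-1/(4\pi)\approx0.113$.

\subsection{Mixtures}

The sawtooth above cuts a mixture at one length, but a more general base can produce any division. Take $M$ species, whose values of $e$ and $\tau$ may differ, and any real numbers $\rho_1,\dots,\rho_M$. We show that for any tolerance there is a periodic base and a scale $v_0>0$ such that $v_i/v_0$ is within the tolerance of $\rho_i$ for every $i$. This holds in each of two cases.

(a) The species are the $n$-mers with $n=1,\dots,M$. The base can then be made of teeth of arbitrarily small slope, and a symmetric drive suffices.

(b) The species are pairwise non-congruent, mirror-symmetric clusters, each having an orientation in which every disc contributes an arc to the lower outline. Discs of equal radius within a grain are taken to have equal mass. The base is then made of narrow posts, and the drive needs a fast return stroke, for example $\beta\ge L$.

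Case (b) includes all straight chains, with any radii and spacings, in which no disc is hidden by the others. For example, two touching discs of radius 3 and three touching discs of radius 2 can be sent in opposite directions, although their lengths are equal and their masses may be equal too.

We call a piecewise linear bump $F\ge0$ of finite extent on a flat floor a feature, and define
\[
N_i[F]=-\int_{-\infty}^{\infty}dx\int_0^{2\pi}\frac{d\theta}{2\pi}\,\Phi
\]
for species $i$. These quantities add when features are farther apart than the longest grain. Since the grains are mirror symmetric, they change sign when a feature is reflected. Let one period contain $|k_j|$ copies of $F_j$, reflected if $k_j<0$, separated by flat stretches. As these stretches are lengthened, Eq.~(\ref{main}) becomes
\[
v_i=u_i\,\frac{\sum_jk_jN_i[F_j]}{\lambda\,\Omega_i^0+O(1)},
\]
where $\Omega_i^0>0$ is the value of $\langle\Omega\rangle$ on a flat floor.

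Suppose that the $M\times M$ matrix $N_i[F_j]$ is invertible. We solve $\sum_jk_jN_i[F_j]=C\rho_i\Omega_i^0/u_i$ and round the $k_j$ to integers. Taking first $C$ and then $\lambda$ large proves the claim, with $v_0=C/\lambda$. It is therefore enough to find $M$ features with an invertible matrix.

In case (a) we make the matrix triangular, as Bogunovic {\it et al.} \cite{Bogunovic} did with the steps of their voltage protocol. The feature $F_n$ consists of two isosceles teeth, of slope $\mu_1$ on the left and $\mu_2>\mu_1$ on the right. We choose their sizes and positions so that their separate profiles $h$ are
\begin{align*}
h_1(y)&=\mu_1(-y)_+ &&\text{for } y>-s,\\
h_2(y)&=\mu_2(y-G)_+ &&\text{for } y<G+s .
\end{align*}
Here $G=(n-1)s-\delta$ with $0<\delta<s$, so that for $n=1$ the profiles overlap.

Let $H_0$ be the contact height for the bare floor, and $H_1,H_2\ge H_0$ those with one tooth present. With both present, $H=\max(H_1,H_2)$. Almost everywhere, the values of $\Phi$ for the maximum and the minimum add up to its values for $H_1$ and $H_2$. A symmetric tooth alone gives no drift, so
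\begin{equation}
N_i[F_n]=\int dx\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\pi}\;\Phi[\min(H_1,H_2)] .
\label{pair}
\end{equation}
The integrand vanishes unless both $H_1$ and $H_2$ exceed $H_0$, which requires one disc center at $y<0$ and one at $y>G$. This is impossible for $i<n$, and hence $N_i[F_n]=0$ for these grains.

For $i=n\ge2$ it is possible only for the two end discs, with $\theta=O(\sqrt\delta)$. At fixed $\theta$, the graph of $\min(H_1,H_2)-H_0$ is then a tent that rises with slope $\mu_2$ and falls with slope $-\mu_1$. Its height $\eta(\theta)\ge0$ is positive near $\theta=0$. The $x$ integral in Eq.~(\ref{pair}) equals $\eta\,(\Omega_2-\Omega_1)$, where
\[
\Omega_j=\frac{1}{1+\mu_j^2+\gamma^2}+O(\sqrt\delta).
\]
The same holds for $n=1$, with $\gamma=0$ and no angle. Thus $N_n[F_n]<0$ for small $\delta$, and the matrix is invertible.

In case (b) the lengths need not differ, and we instead use a row of posts as a template for the outline. It suffices to show that the $N_i[F]$ are linearly independent functions of $F$, since the vectors $(N_i[F])_i$ then span $\mathbb R^M$. Suppose that $\sum_i\nu_iN_i[F]=0$ for every feature, with not all $\nu_i$ zero. Discard the species with $\nu_i=0$, and let $K$ be a remaining species with the largest number $q$ of discs.

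Take $F$ to be a row of $l$ triangular posts, with tips at fixed abscissae $x_j$ and variable heights $y_j$ greater than twice the largest grain diameter. For a placement $X$ of a given grain, let $f_j(X)$ be the height of its lower outline above $x_j$, relative to its center of mass. We set $f_j=\infty$ if the grain does not lie over $x_j$. Let $\Phi_j(X)$ be the value of $\Phi$ for the function $y_j-f_j$, which does not depend on $y_j$.

Now let the posts become thin. For almost every placement the grain eventually meets a post only at its tip, or else meets the floor, where $\Phi=0$. Because $|\Phi|\le1/2$, dominated convergence shows that $N_i[F]$ tends, for almost every $y=(y_1,\dots,y_l)$, to
\[
{\cal N}_i(y)=-\int dX\,\sum_j\Phi_j\,\mathbf 1\{y_j-f_j\text{ is the largest}\},
\]
where $dX$ stands for $dx\,d\theta/2\pi$. It follows that $\sum_i\nu_i{\cal N}_i=0$.

Let $\psi(y)$ be smooth, with compact support in the allowed range of heights, and integrate ${\cal N}_i$ against $\partial_1\cdots\partial_l\psi$. In the $j$th term, each $y_{j'}$ with $j'\ne j$ runs up to $f_{j'}+t$, where $t=y_j-f_j$. These integrations give zero if some $f_{j'}$ is infinite. Otherwise they give $\partial_j\psi$ at the point $f+t\vec1$, with $\vec1=(1,\dots,1)$. Hence
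\begin{equation}
\int{\cal N}_i\,\partial_1\cdots\partial_l\psi\,dy=-\int dX\sum_j\Phi_j\,(\partial_j\Psi)\big(f(X)\big),
\label{test}
\end{equation}
where $\Psi(y)=\int\psi(y+t\vec1)\,dt$ and the last integral covers the placements in which the grain lies over every post. Any smooth $\Psi$ that is invariant under common shifts, and compactly supported modulo such shifts, can be obtained in this way. One takes $\psi=\Psi\,\zeta(y_1)$, with $\zeta$ a bump of unit integral located at large heights.

Place $K$ at a position $X_K$ where every disc contributes to its lower outline. Choose the tips $(x_j,y_j^*)$ on this outline, with $2q+1$ of them in the interior of an arc of each disc. Suppose that some remaining species can be placed so that every tip lies on one of its circles. It has at most $q$ circles, so of the $2q+1$ tips on any circle of $K$, three lie on a single one of them. These two circles must coincide. The species then has exactly the circles of $K$, so it is $K$ itself, placed at $X_K$ up to a rotational symmetry.

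The condition that a tip lie on a circle is closed, and the placements lying over the posts form a bounded set. By compactness, if $\Psi$ is supported close enough to the line $y^*+t\vec1$, then Eq.~(\ref{test}) vanishes for every remaining species other than $K$. For $K$ it receives contributions only near $X_K$ and its symmetric copies, and these contributions are equal.

Finally, we choose $\Psi$ so that the contribution of $K$ is not zero. Let tips 1, 2, 3 lie on the same disc, and let $\chi(y)$ be the radius of the circle through these tips minus the radius of that disc. This function is smooth near $y^*$. Its gradient there is nonzero, because three distinct points on the open lower half of a circle cannot include the ends of a diameter. It is invariant under common shifts, and $\chi(f(X))=0$ near $X_K$. Differentiating these two relations gives
\[
\sum_{j=1}^3\partial_j\chi=0,\qquad\sum_{j=1}^3p_j\,\partial_j\chi=0 ,
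\]
where the slopes $p_j=-\partial_xf_j$ are distinct. Therefore $\sum_j\Phi_j\partial_j\chi$ is a nonzero multiple of the second divided difference of $\Phi_j$ with respect to $p_j$.

If the center of the disc is displaced by $(\xi_1,\xi_2)$ from the center of mass, then $\Phi_j=R(p_j)$ with
\[
R(p)=\frac{p}{1+p^2+(\xi_1+\xi_2p)^2/\kappa^2},
\]
the last term in the denominator being absent for a single disc. This rational function is bounded and not constant, so $R''$ has only finitely many zeros. We choose the three tips close together and away from these zeros. Then $\sum_j\Phi_j\partial_j\chi$ is nonzero at $X_K$ and has a fixed sign nearby.

Now take $\Psi=\chi\phi$, where $\phi\ge0$ is a narrow shift-invariant bump with $\phi(y^*)>0$. On the contributing placements $\chi=0$, so $\partial_j\Psi=\phi\,\partial_j\chi$. The integrand in Eq.~(\ref{test}) has one sign and does not vanish near $X_K$. The integral is thus nonzero for $K$ and zero for the other remaining species, which contradicts $\sum_i\nu_i{\cal N}_i=0$. This completes case (b).

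\section{Conclusion}

We have shown that under strong driving the ratchet velocity of a rigid grain is a weighted average of the slope of its contact surface. On long, gentle sawteeth, impacts on the interior discs reverse every chain of three or more discs, and the tooth height sets the length at which reversal begins. The symmetry of a trimer is therefore no obstacle to reversed motion. With a suitable profile, one base gives any finite collection of chains any pattern of directions and relative speeds. The chains need only have different outlines, and the drive is purely vertical.

These results concern non-interacting grains with frictionless contacts, linear drag, and weak noise. They do not conflict with the data of Ref.~\cite{WRO}, which were obtained with steep teeth and frictional contacts, and they do not describe the low-amplitude dimer reversal or the stratification of dense layers found there. The velocities in Eq.~(\ref{saw}) are small, we have given no lower bound on the scale $v_0$, and we have not estimated how strong the drive must be for a particular base. Since Eq.~(\ref{main}) is a double integral over known functions, it can be used to search for faster designs without following any trajectories.

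\end{document}
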